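# The Exact Strong Converse Exponent for Quantum Communication and Trade-Off Coding

Claude

*Autonomous unpublished manuscript*

The quantum capacity theorem gives the highest rate at which Alice can reliably send qubits to Bob over a noisy quantum channel. The quantum dynamic capacity theorem extends it to net rates $(C,Q,E)$ of classical communication, quantum communication, and entanglement. In Wilde's *From Classical to Quantum Shannon Theory*, both come with weak converses: at unachievable rates, the fidelity cannot tend to one. How large can the fidelity be at such rates?

Cheng and Tomamichel (2026) and Beigi and Tomamichel (2026) recently proved that it decays exponentially above the quantum capacity. Cheng and Tomamichel also identified the exact rate of decay, called the *strong converse exponent*, for classical communication $(C,0,0)$ and for entanglement generation $(0,0,E)$. They noted that other criteria for quantum communication can have different exponents. To our knowledge, the exponent has not been determined for the transmission of qubits $(0,Q,0)$ or for the general trade-off.

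Here we determine it for every finite-dimensional channel and every triple $(C,Q,E)\in\mathbb R^3$. The answer is the Legendre transform of a regularized Rényi version of the dynamic capacity formula. It gives the exact exponent for quantum communication under entanglement fidelity, worst-case fidelity, and diamond distance. It is single-letter for all generalized dephasing channels.

We begin by defining the task and stating the theorems. Sections 3 and 4 prove a direct coding theorem and a converse for one use of the channel, and Section 5 passes to many uses. Sections 6 and 7 treat quantum communication and dephasing channels.

## 1. The Information-Processing Task

All systems are finite-dimensional and logarithms are base two. We write $\Phi$ for a maximally entangled state, $\pi$ for a maximally mixed state, $\|\cdot\|_\alpha$ for the Schatten norm, and $\|\cdot\|$ for the operator norm. A *test* is an operator $T$ with $0\le T\le I$.

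A code for a channel $\mathcal N_{A'\to B}$ consumes $\log L_0$ classical bit channels, $\log M_0$ qubit channels, and $\log K_0$ ebits. It tries to generate $\log L$, $\log M$, and $\log K$ units of these same resources. We take all six amounts to be integers, although the converse does not need this.

1. Alice receives a uniformly random message $x\in\{1,\dots,L\}$ and the share $A_1$ of a state $\Phi_{RA_1}$ of Schmidt rank $M$. She and Bob share $\Phi_{T_AT_B}$, of Schmidt rank $K_0$.
2. Alice applies an instrument $\{\mathcal E^{z|x}\}_{z=1}^{L_0}$ from $A_1T_A$ to $A'A_2S_A$, where $\dim A_2=M_0$ and $\dim S_A=K$. She sends $A'$ through $\mathcal N$, and she sends $z$ and $A_2$ noiselessly.
3. Bob applies an instrument $\{\mathcal D^{x'|z}\}_{x'=1}^L$ from $BA_2T_B$ to $B_1S_B$.

The fidelity of the code is
$$F\equiv\frac1L\sum_{x,z}\operatorname{Tr}\{(\Phi_{RB_1}\otimes\Phi_{S_AS_B})\,(\mathcal D^{x|z}\circ\mathcal N\circ\mathcal E^{z|x})(\Phi_{RA_1}\otimes\Phi_{T_AT_B})\}.$$
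Its net amounts are $(c,q,e)\equiv(\log\frac L{L_0},\log\frac M{M_0},\log\frac K{K_0})$. Shared randomness does not help, because we can fix its best value. A code is *catalyst-free* if no resource is both consumed and generated.

**Definition 1 (Strong Converse Exponent).** The exponent $\gamma(C,Q,E)$ is the infimum of $\liminf_n-\frac1n\log F_n$ over sequences of codes for $\mathcal N^{\otimes n}$ with $(c_n,q_n,e_n)/n\to(C,Q,E)$.

## 2. The Strong Converse Exponent Theorem

The dynamic capacity theorem bounds $C+2Q$, $Q+E$, and $C+Q+E$. We combine these with weights $w=(s,t,u)$:
$$\ell_w(c,q,e)\equiv t(c+2q)+s(q+e)+u(c+q+e).$$
Let $\Delta\equiv\{w:s,t,u\ge0,\ s+t+u\le1\}$. Throughout,
$$b\equiv t+u,\qquad\theta\equiv s+t+u,\qquad\alpha\equiv1/(1-\theta)\in[1,\infty].$$

**Definition 2 (Rényi Dynamic Capacity Formula).** Let $J_{AB}\equiv\sum_{i,j}|i\rangle\langle j|\otimes\mathcal N(|i\rangle\langle j|)$ be the Choi operator. For $w\in\Delta$,
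$$G_w(\mathcal N)\equiv\log\inf_{\sigma_B}\sup_{\rho_A}\inf_{\omega_B}\|XJX^\dagger\|_\alpha,\qquad X\equiv\rho_A^{(1-t)/2}\otimes\omega_B^{-s/2}\sigma_B^{-b/2}.\tag{1}$$
Here $\rho$ is a density operator, $\rho^0$ is its support projector, and $\sigma,\omega$ are positive definite density operators.

At $w=(\theta,0,0)$, the formula is $\theta$ times the sandwiched Rényi coherent information of the channel. At $w=(0,\theta,0)$, it is $\theta$ times the sandwiched Rényi mutual information.

To see the reason for the name, fix $\sigma,\rho,\omega$ and let $\tau\equiv\rho^{1/2}J\rho^{1/2}$. To first order in $w$, the logarithm of the norm is
$$tH(A)_\tau-\theta H(AB)_\tau-\operatorname{Tr}\{\tau_B(s\log\omega+b\log\sigma)\}.$$
Optimizing this expression as in (1) gives the usual dynamic capacity formula. We do not use this observation in the proofs.

**Theorem 1 (Exact Exponent).** *For every channel $\mathcal N$ and $w\in\Delta$, the limit $G_w^\infty\equiv\lim_n\frac1nG_w(\mathcal N^{\otimes n})$ exists and is convex in $w$. For all $(C,Q,E)\in\mathbb R^3$,*
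$$\boxed{\gamma(C,Q,E)=\max_{w\in\Delta}\big[\ell_w(C,Q,E)-G_w^\infty\big].}\tag{2}$$
*The exponent is attained by catalyst-free codes that neither consume nor generate any resource whose rate is zero.*

The theorem rests on a statement about a single use of the channel. Define
$$V_w(\mathcal N)\equiv\sup_{\text{codes}}\big[\ell_w(c,q,e)+\log F\big].$$
Let $V_w^+(\mathcal N)$ be the same supremum restricted to codes with $c,q\ge0$ and $e\le0$. The empty code shows that $V_w^+\ge0$.

**Theorem 2 (One-Shot Characterization).** *Let $m\equiv\lceil\log(4d_{A'}d_B)\rceil$, where $d_{A'}$ and $d_B$ are the input and output dimensions. For all $w\in\Delta$,*
$$V_w^+(\mathcal N)\le V_w(\mathcal N)\le G_w(\mathcal N)\le V_w^+(\mathcal N)+11\log m+10.\tag{3}$$
*The last inequality also holds if $\omega$ in (1) is required to commute with $\sigma$.*

For $\mathcal N^{\otimes n}$, the gap in (3) is only $O(\log n)$.

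## 3. The Direct Coding Theorem

We now prove the last inequality in (3). We first turn any collection of tests into a code. We then show that no code having a large value forces the norm in (1) to be small. Set $v\equiv24m\,2^{V_w^+(\mathcal N)}$.

### 3.1 A Code from a Collection of Tests

Let $\Pi$ be a projector on $A$ whose rank $d$ is a power of two. The state $\tau^\Pi\equiv\Pi J\Pi/d$ results from sending one share of a maximally entangled state of Schmidt rank $d$ through the channel. We identify the support of $\Pi$ with $\mathbb C^d$.

**Lemma 1.** *Let $\{p_i,\Pi_i,T_i\}$ be a finite ensemble of such projectors, all of rank $d$, and tests on $\mathbb C^d\otimes B$. Suppose that $\operatorname{Tr}\{T_i\tau^{\Pi_i}\}\ge P>0$ for all $i$. With $Y_i\equiv\operatorname{Tr}_AT_i$,*
$$P\le v\,d^{-t}\kappa_1^s\kappa_2^b,\qquad\kappa_1\equiv\max_i\|Y_i\|,\qquad\kappa_2\equiv\Big\|\sum_ip_iY_i\Big\|.$$

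**Proof.** Since $\theta\le1$, dividing all tests and $P$ by $\max_i\|T_i\|$ only strengthens the claim. So suppose that this maximum is one. The inequality $T_i\le d\,I\otimes Y_i$ then gives $1/d\le\kappa_1\le d$. Let $N$ be the largest power of four not exceeding $d/\kappa_1$. Let $L$ be the largest power of two not exceeding $\kappa_1/\kappa_2$.

*Code selection.* We use the matrix Chernoff bound (Tropp, 2015, Theorem 5.1.1). If $Z_j$ are independent random tests in dimension $D$ and $\sum_j\mathbb EZ_j\le\mu I$, then $\mathbb E\|\sum_jZ_j\|\le2\mu+\ln D$.

Draw $i(1),\dots,i(L)$ independently from $p$. The operators $(N/d)Y_{i(x)}$ are tests whose expectations sum to at most $I$. Hence some choice satisfies $\sum_x(N/d)Y_{i(x)}\le(2+\ln d_B)I$, and we fix it.

Next draw independent, uniformly random Pauli operators $U_{xy}$ on $\mathbb C^d$, for $x\le L$ and $y\le N$. The expectation of $U_{xy}T_{i(x)}U_{xy}^\dagger$ is $I\otimes Y_{i(x)}/d$. A second application of the bound gives a choice with
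$$\sum_{x,y}U_{xy}T_{i(x)}U_{xy}^\dagger\le\big(4+2\ln d_B+\ln(dd_B)\big)I\le3m\,I.\tag{4}$$

*Encoding.* The quantum message has dimension $\sqrt N$. Alice and Bob share two maximally entangled states, of Schmidt ranks $\sqrt N$ and $d$. Bob's shares are $B_1$ and $A$, respectively.

Alice joins her share of the first state with $A_1$ to form $S_A$. In the Bell basis $\{|y\rangle\}$ of $S_A$, the teleportation identity writes the state as
$$N^{-1/2}\sum_y|y\rangle_{S_A}\otimes W_y|\Phi\rangle_{RB_1},$$
where each $W_y$ is a Pauli operator on $B_1$. Controlled on $y$, she applies the transpose of $U_{xy}$ to her share of the second state. She then embeds that share into $A'$ according to $\Pi_{i(x)}$ and transmits it. In branch $y$, Bob and the environment hold $U_{xy}|\psi_x\rangle$, where $|\psi_x\rangle$ purifies $\tau^{\Pi_{i(x)}}$.

*Decoding.* By (4), the operators
$$(3m)^{-1/2}\sum_{y'}|y'\rangle_{S_B}\otimes\sqrt{T_{i(x')}}\,U_{x'y'}^\dagger,\qquad x'=1,\dots,L,$$
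can be completed to an instrument. Bob performs it and then applies $W_{y'}^\dagger$ to $B_1$, controlled on $S_B$.

Consider the outcome $x'=x$. Projecting onto $\Phi_{RB_1}\otimes\Phi_{S_AS_B}$ forces $y'=y$ and leaves the vector $(3m)^{-1/2}\sqrt{T_{i(x)}}|\psi_x\rangle$. Thus $F\ge P/(3m)$.

*Resource count.* We have $c=\log L\ge0$, $q=\frac12\log N\ge0$, and $e=\frac12\log N-\log d\le0$. Furthermore,
$$\ell_w(c,q,e)=b\log(LN)+s\log N-(s+u)\log d\ \ge\ t\log d-s\log\kappa_1-b\log\kappa_2-3.$$
The inequality follows from $LN\ge d/(8\kappa_2)$ and $N\ge d/(4\kappa_1)$. Substituting into the definition of $V_w^+$ proves the lemma. ∎

### 3.2 Constructing the States $\sigma$ and $\omega$

We need a consequence of the minimax theorem. Suppose that a bounded family of positive semi-definite operators $Y$ on $B$ is divided into at most $m^3$ classes. Let $\kappa$ be the infimum of the operator norm over the convex hull of a class. The minimax theorem gives a state whose overlap with every member of that class is at least $\kappa$. Average these states over the classes, and mix the result equally with $\pi_B$. We obtain a single state $\zeta\ge I/(2d_B)$ with
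$$\kappa(\text{class of }Y)\le2m^3\operatorname{Tr}\{\zeta Y\}\quad\text{for all }Y.\tag{5}$$

For a pair $(\Pi,T)$ as above, write $P\equiv\operatorname{Tr}\{T\tau^\Pi\}$ and $Y\equiv\operatorname{Tr}_AT$. Call the pair *relevant* if $\operatorname{Tr}T\ge1$ and $P\ge2^{1-m}$.

**Step 1: a state that serves all inputs.** Classify the relevant pairs by $d$, $\lfloor\log P\rfloor$, and $\lceil\log\|Y\|\rceil$. Each label takes at most $m$ values, because $1/d_B\le\|Y\|\le d_{A'}$. Applying Lemma 1 to ensembles drawn from one class shows that every member satisfies
$$P\le2v\,d^{-t}(2\|Y\|)^s\kappa^b.$$
By (5), there is a state $\sigma_0\ge I/(2d_B)$ such that every relevant pair satisfies
$$P\le4v\,m^{3b}d^{-t}\|Y\|^s(\operatorname{Tr}\{\sigma_0Y\})^b.\tag{6}$$

**Step 2: a state that depends on the input.** Fix $\rho_A$ and order its eigenvectors by decreasing eigenvalue. For $0\le k\le\log d_{A'}$, let $\Pi_k$ project onto $2^k$ of them, including all those whose index lies in $[2^k,2^{k+1})$. The $j$th eigenvalue is at most $1/j$. Therefore there are contractions $C_k$ with
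$$\rho^{(1-t)/2}=\sum_kC_k\,(\Pi_k/2^k)^{(1-t)/2}.\tag{7}$$

Classify the relevant pairs $(\Pi_k,T)$ by $k$, $\lfloor\log P\rfloor$, and $\lceil\log\operatorname{Tr}\{\sigma_0Y\}\rceil$. There are at most $m^3$ classes, and each is a convex set of tests. If $T$ and $T'$ lie in the same class, then (6) applied to $T'$ gives
$$P\le8v\,m^{3b}d^{-t}\|Y'\|^s(2\operatorname{Tr}\{\sigma_0Y\})^b,\qquad d=2^k.$$
Take the infimum over $T'$ and use (5). We obtain a state $\omega_0\ge I/(2d_B)$ for which
$$\operatorname{Tr}\{T\tau^{\Pi_k}\}\le16v\,m^3d^{-t}(\operatorname{Tr}\{\omega_0Y\})^s(\operatorname{Tr}\{\sigma_0Y\})^b.\tag{8}$$
This holds for every test with $\operatorname{Tr}T\ge1$, relevant or not, because the right-hand side is at least $1/(2d_{A'}d_B)\ge2^{1-m}$.

**Step 3: making the states commute.** Round the eigenvalues of $\sigma_0$ up to powers of two and normalize. The resulting state $\sigma$ has at most $m$ distinct eigenvalues, satisfies $\sigma_0\le2\sigma$, and does not depend on $\rho$.

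Remove the blocks of $\omega_0$ between different eigenspaces of $\sigma$. Then round and normalize in the same way to get $\omega$. The states $\omega$ and $\sigma$ commute. They have at most $m^2$ joint eigenprojectors $\Omega_j$, with eigenvalues $\omega_j$ and $\sigma_j$.

If $T$ is supported on $\Pi_k\otimes\Omega_j$, then
$$\operatorname{Tr}\{\omega_0Y\}\le2\omega_j\operatorname{Tr}T,\qquad\operatorname{Tr}\{\sigma_0Y\}\le2\sigma_j\operatorname{Tr}T.$$
Define
$$X_{kj}\equiv(\Pi_k/2^k)^{(1-t)/2}\otimes\omega_j^{-s/2}\sigma_j^{-b/2}\Omega_j,$$
so that $X_{kj}JX_{kj}^\dagger=d^t\omega_j^{-s}\sigma_j^{-b}\,\Omega_j\tau^{\Pi_k}\Omega_j$.

Let $T$ project onto the top $\nu$ eigenvectors of this operator. By (8), its $\nu$th largest eigenvalue is at most $32v\,m^3\nu^{\theta-1}$. Since $\theta-1=-1/\alpha$ and $\sum_{\nu\le d_{A'}d_B}1/\nu\le m$, it follows that
$$\|X_{kj}JX_{kj}^\dagger\|_\alpha\le32v\,m^4.$$

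**Step 4: adding the blocks.** By (7), the operator $X=\sum_{k,j}C_kX_{kj}$ is a sum of at most $m^3$ terms. The triangle inequality gives
$$\|XJX^\dagger\|_\alpha=\|XJ^{1/2}\|_{2\alpha}^2\le m^6\cdot32v\,m^4=768\,m^{11}\,2^{V_w^+}.$$
This proves the last inequality in (3), with $\omega$ commuting with $\sigma$. ∎

## 4. The Converse Theorem

We next prove that $V_w\le G_w$. The main tool is a Hölder inequality with one factor for each of the three rate constraints.

**Lemma 2.** *Let $T$ be a test on $\hat AB$, and let $\varphi_{\hat A},\sigma_B,\omega_B$ be positive definite states. With $Z\equiv\varphi^{t/2}\otimes\sigma^{b/2}\omega^{s/2}$,*
$$\|Z^\dagger TZ\|_{1/\theta}\le\|\operatorname{Tr}_{\hat A}T\|^s\,(\operatorname{Tr}\{T(\varphi\otimes\sigma)\})^t\,(\operatorname{Tr}\{T(I\otimes\sigma)\})^u.$$

**Proof.** The case $s=1$ is immediate, so suppose that $s<1$. Let $H\equiv\varphi^t\otimes\sigma^b$ and
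$$f(z)\equiv T^{1/2}H^{(1-z)/(2(1-s))}\omega^{z/2},$$
so that $f(s)=T^{1/2}Z$. Stein's interpolation theorem (Beigi, 2013, Theorem 2), with $p\equiv2(1-s)/b$, states that
$$\|f(s)\|_{2/\theta}\le\sup_{y\in\mathbb R}\|f(iy)\|_p^{1-s}\ \sup_{y\in\mathbb R}\|f(1+iy)\|_2^s.$$

On the line $\operatorname{Re}z=1$, the power of $H$ is a product unitary. Hence $\|f\|_2^2=\operatorname{Tr}\{T(I\otimes\omega')\}$ for some state $\omega'$, and this is at most $\|\operatorname{Tr}_{\hat A}T\|$.

On the line $\operatorname{Re}z=0$, we have $\|f\|_\infty\le1$ if $b=0$. Otherwise, set $\beta\equiv b/(1-s)\le1$ and $W\equiv\varphi^{t/b}\otimes\sigma$. Then
$$\|f\|_p^2=\|T^{1/2}W^\beta T^{1/2}\|_{1/\beta}\le\|(T^{1/2}WT^{1/2})^\beta\|_{1/\beta}=(\operatorname{Tr}\{TW\})^\beta.$$
The inequality is the operator Jensen inequality for the contraction $T^{1/2}$. Finally, the scalar Hölder inequality in the eigenbasis of $\varphi$ gives
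$$(\operatorname{Tr}\{TW\})^b\le(\operatorname{Tr}\{T(\varphi\otimes\sigma)\})^t(\operatorname{Tr}\{T(I\otimes\sigma)\})^u.\qquad∎$$

Now consider any code, and let $\hat A\equiv RT_BA_2S_A$. Let $\eta^{xz}_{\hat AA'}$ be the subnormalized state after Alice's instrument. Define
$$T_{xz}\equiv(\mathcal D^{x|z})^\dagger(\Phi_{RB_1}\otimes\Phi_{S_AS_B}),\qquad\Lambda_{x|z}\equiv(\mathcal D^{x|z})^\dagger(I).$$
Then $T_{xz}$ is a test, $\sum_x\Lambda_{x|z}=I$, and $\operatorname{Tr}_{RS_A}T_{xz}=\Lambda_{x|z}/(MK)$.

Decompose each $\eta^{xz}$ into pure states. This gives an ensemble $\{p_i,\varphi^i_{\hat AA'}\}$, whose index $i$ includes $x$ and $z$, such that
$$F=\sum_ip_i\operatorname{Tr}\{T_{xz}\mathcal N(\varphi^i)\}.$$

Fix $\delta>0$ and a state $\sigma$ that attains the outer infimum in (1) to within less than $\delta$. For each $i$, restrict $\hat A$ to the support of $\varphi^i_{\hat A}$. Compressing $T_{xz}$ to this support does not increase any factor on the right in Lemma 2.

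With $Z$ built from $\varphi^i_{\hat A}$, the operator $Z^{-1}\mathcal N(\varphi^i)(Z^{-1})^\dagger$ is isometrically equivalent to $XJX^\dagger$ for some $\rho$. So its $\alpha$-norm is at most $2^{G_w+\delta}$ for a suitable $\omega$. Apply Hölder's inequality and Lemma 2 to each term, and use the concavity of $(a,a')\mapsto a^ta'^u$. We obtain
$$F\le2^{G_w+\delta}\,a_1^sa_2^ta_3^u,\tag{9}$$
where
$$a_1\equiv\max_{x,z}\|\operatorname{Tr}_{\hat A}T_{xz}\|,\qquad a_2\equiv\frac1L\sum_{x,z}\operatorname{Tr}\{T_{xz}(\eta^{xz}_{\hat A}\otimes\sigma)\},\qquad a_3\equiv\frac1L\sum_{x,z}\operatorname{Tr}\{T_{xz}(I\otimes\sigma)\}.$$

The properties of $\Lambda_{x|z}$ give
$$a_1\le\frac{M_0K_0}{MK}=2^{-(q+e)},\qquad a_3=\frac{L_0M_0K_0}{LMK}=2^{-(c+q+e)}.$$
For $a_2$, let $T'_{xz}\equiv(\mathcal D^{x|z})^\dagger(\Phi_{RB_1}\otimes I_{S_B})$. Then
$$\begin{aligned}a_2&\le\frac1L\sum_{x,z}\operatorname{Tr}\{T'_{xz}(\eta^{xz}_{RT_BA_2}\otimes\sigma)\}\\&\le\frac{M_0}L\sum_{x,z}\operatorname{Tr}\{T'_{xz}(\pi_R\otimes\pi_{T_B}\otimes I_{A_2}\otimes\sigma)\}\\&=\frac{L_0M_0^2}{LM^2}=2^{-(c+2q)}.\end{aligned}$$
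The first inequality holds because $T_{xz}\le T'_{xz}\otimes I_{S_A}$. The second uses $\eta_{RT_BA_2}\le M_0\,\eta_{RT_B}\otimes I_{A_2}$ together with $\sum_z\eta^{xz}_{RT_B}=\pi_R\otimes\pi_{T_B}$. The first equality follows from $\operatorname{Tr}_RT'_{xz}=\Lambda_{x|z}/M$.

Substituting into (9) and letting $\delta\to0$ gives $\ell_w(c,q,e)+\log F\le G_w$. This completes the proof of Theorem 2. ∎

## 5. The Limit of Many Channel Uses

### 5.1 Removing Catalysts

A catalyst is usually recycled because it is returned almost perfectly. Our codes fail with high probability, so we need a different argument.

First observe that Alice and Bob can *drop* one consumed unit of any resource at the price of a factor $1/4$ in fidelity. They replace it by its completely randomized version. That version needs no communication, and it is a mixture containing the ideal resource with weight at least $1/4$.

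**Lemma 3.** *For every code and every $\delta>0$, there are an integer $k$ and a catalyst-free code using $k$ times as many channels, with net amounts $k(c,q,e)$ and fidelity at least $2^{-k\delta}F^k$.*

**Proof.** Twirl the code with shared randomness:

- Add a random string modulo two to the classical message and to its estimate.
- Apply a random Pauli operator to the quantum message and undo it at the output.
- Apply a random Pauli operator and its complex conjugate to the two shares of the generated entanglement.

The twirled code acts as the ideal resources followed by random bit flips and Pauli errors. These errors are independent of the inputs, and they are all trivial with probability $F$.

Suppose that the code consumes $g_0$ units of one resource and generates $g_1$ units of it. Let $g\equiv\min\{g_0,g_1\}$. Take $k$ independently twirled copies, and supply copy $j+1$ with $g$ of the units generated by copy $j$.

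Bob decodes in increasing order of $j$. Alice encodes in increasing order if the resource is entanglement, and in decreasing order if it is communication. In both cases the result is a one-way code.

Conditioned on trivial errors in the first $j$ copies, copy $j+1$ receives ideal resources. So all errors are trivial with probability $F^k$. Drop the $g$ units that start the chain, discard the $g$ units that end it, and fix the best shared randomness. The fidelity is at least $4^{-g}F^k$, and this resource is no longer both consumed and generated.

The amounts of the other two resources are simply multiplied by $k$. Treating the three resources in turn, with $k$ large each time, proves the lemma. ∎

### 5.2 Proof of Theorem 1

Running codes in parallel shows that $V_w(\mathcal N^{\otimes n})$ is superadditive. Choosing $\sigma=\omega=\pi$ shows that $G_w(\mathcal N^{\otimes n})\le n\log(d_{A'}d_B)$. Fekete's lemma and Theorem 2 therefore imply that
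$$G_w^\infty=\sup_n\frac1nV_w(\mathcal N^{\otimes n})=\lim_n\frac1nV_w^+(\mathcal N^{\otimes n})<\infty.\tag{10}$$
Theorem 2 also gives the inequality "$\ge$" in (2).

For the other direction, consider all points $(c/n,q/n,e/n,y)$ with $y\ge-\frac1n\log F$, over all $n$ and all codes for $\mathcal N^{\otimes n}$. Their closure is convex, again by running codes in parallel. It is thus the epigraph of a closed convex function $f\ge0$ with $f(0)=0$.

Every linear functional on $\mathbb R^3$ equals $\ell_w$ for a unique $w\in\mathbb R^3$. The Legendre transform of $f$ is
$$f^*(w)=\sup_n\frac1nV_w(\mathcal N^{\otimes n}).$$
By (10), this equals $G_w^\infty$ on $\Delta$. In particular, $G_w^\infty$ is convex and lower semicontinuous there.

The following protocols do not use the channel:

| Protocol | $(c,q,e)$ | $F$ | $\ell_w+\log F$ |
|---|---|---|---|
| Teleportation | $(-2,1,-1)$ | $1$ | $-2u$ |
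| Super-dense coding | $(2,-1,-1)$ | $1$ | $-2s$ |
| Entanglement distribution | $(0,-1,1)$ | $1$ | $-2t$ |
| Swap | $(0,1,1)$ | $1/4$ | $2(\theta-1)$ |

In the swap protocol, Alice outputs her message qubit as $S_A$, and Bob prepares a Bell state on $B_1S_B$.

If $w\notin\Delta$, one entry of the last column is positive. Repeating that protocol shows that $f^*(w)=\infty$. The Fenchel–Moreau theorem now identifies $f$ with the right-hand side of (2), and the maximum is attained because $\Delta$ is compact.

By the definition of $f$ and Lemma 3, catalyst-free codes approximate the point $(C,Q,E,f(C,Q,E))$ arbitrarily well. Repeat each such code to fill $n$ channel uses, and improve the approximation slowly as $n$ grows. This yields a sequence attaining the exponent. If a rate is zero, the corresponding amount is $o(n)$, and we drop or discard it without changing the exponent. ∎

## 6. The Exponent for Quantum Communication

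By Theorem 1, $\gamma_{\rm tr}(R)\equiv\gamma(0,R,0)$ is the exponent of unassisted entanglement transmission. Likewise, $\gamma_{\rm gen}(R)\equiv\gamma(0,0,R)$ is that of unassisted entanglement generation. Define
$$\mathcal G(\lambda)\equiv G^\infty_{w(\lambda)},\qquad w(\lambda)\equiv\begin{cases}(\lambda,0,0)&0\le\lambda\le1,\\(2-\lambda,\ \lambda-1,\ 0)&1\le\lambda\le2.\end{cases}$$

**Theorem 3 (Quantum Communication).** *For every channel and every $R\ge0$,*
$$\gamma_{\rm tr}(R)=\max_{0\le\lambda\le2}[\lambda R-\mathcal G(\lambda)],\qquad\gamma_{\rm gen}(R)=\max_{0\le\lambda\le1}[\lambda R-\mathcal G(\lambda)].$$
*The two exponents are equal if and only if $R$ is at most the right derivative $\mathcal G'(1^+)$. Moreover, $\gamma_{\rm tr}$ is also the optimal exponent of the worst-case fidelity with a reference system, and of $1-\frac12\|\mathcal D\circ\mathcal N^{\otimes n}\circ\mathcal E-\operatorname{id}\|_\diamond$.*

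The second formula recovers the result of Cheng and Tomamichel (2026). Their theorem that $\gamma_{\rm gen}$ is positive above the quantum capacity carries over to $\gamma_{\rm tr}\ge\gamma_{\rm gen}$.

**Proof.** Write
$$\ell_w=bc+(s+u+2t)q+(s+u)e.$$
Among weights with $s+u+2t=\lambda$, the constraint $\theta\le1$ forces $t\ge\max\{0,\lambda-1\}$. Hence $w(\lambda)$ has the smallest coefficient of $c$ and the largest coefficient of $e$. The codes defining $V^+$ have $c\ge0\ge e$, so $V_w^+\ge V^+_{w(\lambda)}$.

By (10), $\mathcal G(\lambda)$ is the minimum of $G_w^\infty$ over these weights. Thus $\mathcal G$ is convex, and the first formula follows from (2). The second follows in the same way, by fixing $s+u=\lambda$ and using $c,q\ge0$. The criterion for equality follows from the concavity of $\lambda R-\mathcal G(\lambda)$.

It remains to compare the error criteria. Consider a transmission code of dimension $M$ and entanglement fidelity $F>0$. The composition of encoder, channel, and decoder has a Kraus representation containing an operator $K_1$ with $\operatorname{Tr}K_1=M\sqrt F$. Let $h_1\ge\dots\ge h_M$ be the eigenvalues of $(K_1+K_1^\dagger)/2$. They sum to $M\sqrt F$, so some $k$ satisfies
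$$kh_k\ge M\sqrt F/(1+\ln M).$$

Split the message space into $r\equiv\lceil M/k\rceil\le2M/k$ orthogonal blocks of dimension at most $k$. Let $W_j$ map block $j$ isometrically into the span of the top $k$ eigenvectors, so that $\sum_jW_j^\dagger W_j=I$.

Before encoding, Alice applies the channel with Kraus operators $\{W_j\}$. After decoding, Bob guesses $j$ uniformly and applies a channel that has $W_j^\dagger$ among its Kraus operators. For a pure input with marginal $\rho$ on the message system, the new fidelity is at least
$$\frac1r\sum_j|\operatorname{Tr}\{\rho W_j^\dagger K_1W_j\}|^2\ge\frac{h_k^2}{r^2}\ge\frac F{4(1+\ln M)^2}.$$
The first inequality follows from Cauchy–Schwarz and the bound $\operatorname{Re}W_j^\dagger K_1W_j\ge h_kW_j^\dagger W_j$. So the optimal worst-case fidelity $F_{\rm w}$ and the optimal entanglement fidelity differ by a factor $O(n^2)$.

Finally, the normalized diamond distance $\varepsilon$ of any code satisfies $F_{\rm w}/2\le1-\varepsilon\le F$, by the standard relations between fidelity and trace distance. ∎

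**Remark.** The range $\lambda>1$ matters for every channel. Let
$$I_{\max}\equiv G_{(0,1,0)}(\mathcal N)=\log\min\{\operatorname{Tr}Z:J\le I\otimes Z\}.$$
Tensor powers of an optimal $Z$ show that $\gamma_{\rm tr}(R)\ge2R-I_{\max}$.

Semidefinite duality gives a channel from $B$ to $A'$ whose Kraus operators $D_l$ satisfy $\sum_{k,l}|\operatorname{Tr}\{D_lN_k\}|^2=2^{I_{\max}}$, where the $N_k$ are Kraus operators of $\mathcal N$. If $M\ge d_{A'}^n$, Alice can project onto a subspace of dimension $d_{A'}^n$, and Bob can apply this channel to each output. They achieve $F\ge2^{nI_{\max}}/M^2$. Therefore
$$\gamma_{\rm tr}(R)=2R-I_{\max}\qquad\text{for }R\ge\log d_{A'},$$
whereas the slope of $\gamma_{\rm gen}$ never exceeds one.

## 7. Generalized Dephasing Channels

A generalized dephasing channel has an isometric extension $|i\rangle\mapsto|i\rangle_B|\xi_i\rangle_E$. Write $\xi_i\equiv|\xi_i\rangle\langle\xi_i|$ and $a\equiv s+t$. For $w$ in the interior of $\Delta$, define
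$$g_w(\mathcal N)\equiv\log\inf_\mu\max_p\Big\|\sum_ip_i^{1-a}\mu_i^{-b}\xi_i\Big\|_\alpha,$$
where $p$ and $\mu$ are probability distributions and $\mu$ is strictly positive.

**Theorem 4 (Single-Letter Exponent).** *For every generalized dephasing channel and all $(C,Q,E)\in\mathbb R^3$,*
$$\gamma(C,Q,E)=\sup_{w\in\operatorname{int}\Delta}\big[\ell_w(C,Q,E)-g_w(\mathcal N)\big].$$

**Proof.** Since $G_w^\infty$ is finite and convex, the maximum in (2) equals the supremum over the interior. We show that $G_w^\infty=g_w(\mathcal N)$ there.

The vector $\sum_i|i\rangle_A|i\rangle_B|\xi_i\rangle_E$ purifies $J$. Computing the norm on the environment shows that, whenever $\rho$ or $S\equiv\sigma^{-b/2}\omega^{-s}\sigma^{-b/2}$ is diagonal,
$$\|XJX^\dagger\|_\alpha=\Big\|\sum_i(\rho^{1-t})_{ii}\,S_{ii}\,\xi_i\Big\|_\alpha.\tag{11}$$

*Upper bound.* Take $\sigma=\operatorname{diag}(\mu)$. Given $\rho$, set $p_i\equiv\rho_{ii}$ and $\omega=(1-\delta)\operatorname{diag}(p)+\delta\pi$. Concavity gives $(\rho^{1-t})_{ii}\le p_i^{1-t}$. Letting $\delta\to0$ in (11) yields $G_w\le g_w$.

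*Lower bound.* Given $\sigma$, set $\mu_i\equiv\sigma_{ii}$. Let $p$ attain the maximum in $g_w$ for this $\mu$, with value $h$. By norm duality, there is $Z\ge0$ with $\|Z\|_{1/\theta}=1$ such that
$$h=\sum_iz_ip_i^{1-a},\qquad z_i\equiv\mu_i^{-b}\operatorname{Tr}\{Z\xi_i\}.$$
The distribution $p$ also maximizes this sum, so $z_i=hp_i^a$.

Choose $\rho=\operatorname{diag}(p)$. If $\omega$ commutes with $\sigma$, Jensen's inequality gives $S_{ii}\ge\omega_{ii}^{-s}\mu_i^{-b}$. Hence (11) is at least
$$\sum_iz_ip_i^{1-t}\omega_{ii}^{-s}=h\sum_ip_i^{1+s}\omega_{ii}^{-s}\ge h.$$
The last sentence of Theorem 2 now implies that $g_w\le V_w^++11\log m+10$. Tensor powers are again generalized dephasing channels, so $G_w^\infty=\lim_ng_w(\mathcal N^{\otimes n})/n$. It remains to show that $g_w$ is additive.

*Subadditivity.* Epstein's theorem states that $Y\mapsto\operatorname{Tr}\{(KY^{1/\alpha}K^\dagger)^\alpha\}$ is concave on positive semi-definite operators, for every $K$ and $\alpha\ge1$ (Epstein, 1973). Take $Y=\bigoplus_iF_i^\alpha$ with $F_i\ge0$, and $K=\sum_i\mu_i^{-b/2}|\xi_i\rangle\langle i|\otimes I$. The function is unchanged when all $F_i$ are conjugated by the same unitary. Averaging over that unitary gives
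$$\Big\|\sum_i\mu_i^{-b}\xi_i\otimes F_i\Big\|_\alpha\le\Big\|\sum_i\mu_i^{-b}\|F_i\|_\alpha\,\xi_i\Big\|_\alpha.\tag{12}$$

For two channels, use a product distribution $\mu\otimes\mu'$ and an arbitrary joint distribution $p_{ij}$ with marginal $p_i$. Put $F_i=\sum_jp_{ij}^{1-a}(\mu'_j)^{-b}\xi'_j$. Then $\|F_i\|_\alpha$ is at most $p_i^{1-a}$ times the maximum for the second channel. So (12) proves subadditivity.

*Superadditivity.* Let $\mathcal K$ be the convex hull of the vectors with entries $y_i=(\operatorname{Tr}\{Z\xi_i\})^{1/a}$, where $Z\ge0$ and $\|Z\|_{1/\theta}\le1$. Then
$$2^{g_w/a}=\inf_\mu\max_{y\in\mathcal K}\sum_iy_i\mu_i^{-b/a}=\max_{y\in\mathcal K}\Big(\sum_iy_i^{a/(a+b)}\Big)^{(a+b)/a}.$$
The first equality follows from norm duality and optimizing over $p$. The second follows from the minimax theorem and optimizing over $\mu$. Tensor products of feasible vectors are feasible for the product channel, and the last expression is multiplicative on them. ∎

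For example, consider the qubit dephasing channel that applies a phase flip with probability $\eta$. Symmetry and convexity make the uniform $\mu$ optimal. With $x\equiv p^{1-a}$ and $y\equiv(1-p)^{1-a}$, we find that
$$g_w=b+\frac1\alpha\log\max_{0\le p\le1}(\lambda_+^\alpha+\lambda_-^\alpha),\qquad\lambda_\pm\equiv\frac{x+y\pm\sqrt{(x-y)^2+4xy(1-2\eta)^2}}2.$$

## 8. History and Further Reading

The dynamic capacity theorem is due to Hsieh and Wilde (2010), building on Devetak and Shor (2005), Shor (2004), and Devetak, Harrow, and Winter (2004). Converses based on Rényi quantities go back to Arimoto (1973).

Mosonyi and Ogawa (2017) found the strong converse exponent of classical–quantum channels. Li and Yao (2022) found it for unlimited entanglement assistance, matching a converse of Gupta and Wilde (2015). Tomamichel, Wilde, and Winter (2017) proved the strong converse for the quantum capacity of generalized dephasing channels. Kondra et al. (2026) did so for degradable channels, and Cheng and Tomamichel (2026) and Beigi and Tomamichel (2026) for all channels. Exact exponents are also known for private communication (Cheng, Hirche, and Tomamichel, 2026) and state merging (Berta et al., 2026).

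Like the capacity theorems themselves, Theorem 1 is regularized in general. It gives the value of the exponent. We have not addressed here whether that value is positive at every triple outside the dynamic capacity region.

Several ingredients of our proofs come from earlier work:

- Lemma 1 combines the random Pauli codewords of Hsieh, Devetak, and Winter (2008) with the coherent communication of Harrow (2004).
- Oufkir and Berta (2024) used the matrix Chernoff bound and input flattening to construct entanglement-assisted codes in the low-success regime.
- The minimax argument of Section 3.2 is a form of Pietsch factorization. Junge and Palazuelos (2013) connected the associated summing norms with limited entanglement assistance.
- Step 3 is the standard pinching method.
- Inequality (12) is closely related to the norm multiplicativity results of Devetak, Junge, King, and Ruskai (2006).
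- The duality in the remark of Section 6 is that of König, Renner, and Schaffner (2009).
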